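\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sky}{\mathrm{sky}}
\newcommand{\High}{\textsc{High}}

\begin{document}
\title{Dynamic Planar Range Skyline Queries in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the query time of fully dynamic planar range skyline queries in arbitrary (4-sided) rectangles. For $n$ points with polynomially bounded integer coordinates, a deterministic structure reports the $t$ maximal points of a rectangle in $O(\frac{\log n}{\log\log n}+t)$ time and is updated in $O(\log^{2+\epsilon}n)$ worst case time. For arbitrary word-size coordinates the same bounds hold with amortized updates. The best previous bounds were $O(\log^2n+t)$ per query and $O(\log^2 n)$ per update. A second structure, with $O(\log^{4+\epsilon}n)$ update time, \emph{counts} the maximal points of a rectangle, or sums their weights, in $O(\frac{\log n}{\log\log n})$ time. These query times are optimal among all structures with polylogarithmic updates, and they extend to tight tradeoffs for larger update times. In external memory we obtain $O(\frac{\log n}{\log r}+\frac tB)$ query I/Os and $O(r)$ update I/Os in $O(\frac{rn}{B})$ blocks, for $r\ge\log^5n$. Finally, we show that for $\log n\le B\le\sqrt n$ no static index of this size has asymptotically faster queries in the indexability model.
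\end{abstract}

\section{Introduction}

We consider a set $P$ of at most $n$ planar points that changes by insertions and deletions, and queries for the skyline of the points inside an axis-parallel rectangle. A point \emph{dominates} another if it is larger in both coordinates. The \emph{skyline} $\sky(S)$ of a set $S$ consists of the points of $S$ that no point of $S$ dominates. We list it by increasing $x$, hence by decreasing $y$. For a rectangle $Q$, a \emph{4-sided range skyline reporting query} returns the $t$ points of $\sky(P\cap Q)$, a \emph{counting query} returns $t$, and a \emph{sum query} returns the total weight of these points. The query is \emph{top-open} if $Q$ is unbounded upwards. It is an \emph{anti-dominance} query if $Q$ is unbounded downwards and to the left.

In a database, the skyline holds the records that cannot be improved in all attributes at once~\cite{BKS01}, and the rectangle expresses range conditions on the attributes. The difficult case is a rectangle that bounds both attributes from above, since the points outside it then stop hiding the points inside it in two independent ways. We work in the word RAM and in the \emph{I/O model}~\cite{AV88}, where cost is the number of transfers of $B$-word blocks between disk and memory.

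\paragraph{Previous Results}
Overmars and van Leeuwen~\cite{OL81} maintain a skyline in a search tree whose nodes represent the skylines of their subtrees. Brodal and Tsakalidis~\cite{BT11} support top-open queries in $O(\log n+t)$ time with $O(\log n)$ update time, and save a factor $\log\log n$ in both bounds on the RAM.

For general rectangles, the known dynamic structures put such a structure into every node of a range tree and query $\Theta(\log n)$ of them. This goes back to the rectangular visibility structure of Overmars and Wood~\cite{OW88}. The best bounds we know are $O(\log^2n+t)$ query time, $O(\log^2n)$ update time and $O(n\log n)$ space~\cite{BT11}. The lower bound for polylogarithmic updates is only $\Omega(\log n/\log\log n)$~\cite{AHR98}. For counting, Brodal and Larsen~\cite{BL14} show that the static query time is $\Theta(\log n/\log\log n)$ for any space between $n$ and $n\log^{O(1)}n$. Kushwaha and Nekrich~\cite{KN26} study the static 3-sided cases. We know of no dynamic 4-sided counting structure with polylogarithmic updates and $o(\log^2n)$ query time.

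In external memory, Kejlberg-Rasmussen, Tsakalidis and Tsichlas~\cite{KTT12} gave the first dynamic structures with worst case guarantees, based on catenable priority queues with attrition. When their 4-sided structure reports at the optimal rate, it takes $O(\log^2n+t/B)$ I/Os per query and $O(\log^2n)$ I/Os per update. They ask for faster 4-sided structures. With Tao and Yoon~\cite{KTTTY21} they show that in linear space the query cost is $(n/B)^{\epsilon}+t/B$, as for ordinary range reporting. Ordinary range reporting drops to $O(\log_Bn+t/B)$ I/Os once the space grows by a logarithmic factor~\cite{ASV99}.

\paragraph{Our Results}
Section~\ref{sec:dec} presents the decomposition behind all our upper bounds. Two trees of degree $f$ and height $h=O(\log_fn)$, one for each axis, cut a query into $h^2$ cells, of which only $O(h)$ meet the answer. The same observation was used for static convex hull queries by Moidu, Agarwal and Kothapalli~\cite{MAK13}. It does not by itself give a fast dynamic structure, because the skyline of each cell must be trimmed at both ends, and $h$ general searches cost $h^2$ time again. Our main observation is that, with at most two exceptions, these searches are not general. Each is for one of $f^{O(\delta)}$ values that can be maintained in advance, where $\delta$ is a difference of levels, and these differences add up to $O(h)$ over the whole query.

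Section~\ref{sec:rep} presents our main result: reporting in $O(\frac{\log n}{\log\log n}+t)$ time, with $O(\log^{2+\epsilon}n)$ update time and $O(n\log^{2+\epsilon}n)$ space, for any constant $\epsilon>0$. More generally, for every update time $\tau$ between $\log^{2+\epsilon}n$ and $n$, the optimal query time is $\Theta(\frac{\log n}{\log\tau}+t)$. Using only comparisons on the coordinates, we obtain $O(\log n+t)$ query time with $O(\log^2n\log\log n)$ amortized update time. Compared to~\cite{BT11}, the price is a slightly larger update time and a larger space bound.

Section~\ref{sec:count} gives counting and sum queries in $O(\frac{\log n}{\log\log n})$ time with $O(\log^{4+\epsilon}n)$ update time. This matches even the static lower bound of~\cite{BL14}. It also shows that the skyline of a rectangle is easier to count than the rectangle itself. With polylogarithmic updates, ordinary range sums need $\Omega((\frac{\log n}{\log\log n})^2)$ query time~\cite{L12}, and ordinary range counting needs $\log^{3/2-o(1)}n$~\cite{LWY18}. In external memory the same structure reports in $O(\frac{\log n}{\log r}+\frac tB)$ I/Os using $O(rn/B)$ blocks. In particular, it attains $O(\log_Bn+t/B)$ I/Os with $r=B^\epsilon\log^{O(1)}n$.

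Finally, Section~\ref{sec:lb} shows that this tradeoff between space and query I/Os is optimal, already for static anti-dominance queries. Thus $O(\log_Bn+t/B)$ I/Os require a space overhead polynomial in $B$, and beyond linear space range skylines are strictly harder than range reporting.

\section{Preliminaries}

\paragraph{Conventions}
We write $\log x$ for $\max\{1,\log_2x\}$. No two points share a coordinate, and weights are $O(\log n)$-bit integers. The bound $n$ is known in advance, which global rebuilding~\cite{O83} makes harmless. The points are \emph{on the grid} if their coordinates are nonnegative integers bounded by $n^{O(1)}$. Words have $\Theta(\log n)$ bits. In the I/O model, $n\ge B$ and the memory holds $\Omega(B)$ words. A \emph{step} is an I/O, or a RAM instruction, in which case we set $B=1$.

\paragraph{Persistent Staircases}
A \emph{staircase} is a sequence of points with increasing $x$ and decreasing $y$. Its \emph{measure} is the pair formed by its length and its total weight.

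\begin{lemma}\label{lem:list}
Staircases of at most $n$ points can be concatenated, and split at a given $x$- or $y$-coordinate, in $O(\log n)$ steps without destroying the operands. The measure of a staircase is available in $O(1)$ steps, and its first $k$ points in $O(1+k/B)$ steps. A staircase of $m$ points occupies $O(1+m)$ words, even if shared nodes are counted in full.
\end{lemma}
\begin{proof}
Use $(2,3)$-trees with path copying~\cite{DSST89}, whose nodes store the measure and the end points of their subtrees. The leaves are arrays of $B$ to $2B$ points, and a shorter staircase is a single array. A split or a concatenation repairs $O(1)$ leaves. The first $k$ points are read in $O(\log n+k/B)$ steps. As in filtering search~\cite{C86}, each staircase also keeps a private copy of its first $B\lceil\log n\rceil$ points in a chain of arrays of at most $B$ points. The copy is made in $O(\log n)$ steps and serves every $k$ for which the term $\log n$ would matter.
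\end{proof}

\paragraph{Weight-Balanced Trees and List Labeling}
For $f$ above a suitable constant, a weight-balanced B-tree~\cite{AV03} under $N$ leaf insertions has degree at most $f$ and height $O(\log_fN)$, and is rebalanced only by splitting nodes. We use the following property. Fix a height, and for every split at that height count the leaves below the parent of the split node. These counts sum to $O(fN)$.

An ordered list under $O(n)$ insertions can be given increasing $O(\log n)$-bit labels, with $O(\log n)$ worst case time and label changes per insertion~\cite{K12}. Successor search in a dynamic set takes $O(\log n)$ comparisons, $O(\log_Bn)$ I/Os, or $O(\log n/\log\log n)$ time for word-size integers~\cite{PT14}.

\paragraph{Lower Bounds}
Alstrup, Husfeldt and Rauhe~\cite{AHR98} prove the following in the cell probe model, by a reduction from the marked ancestor problem.

\begin{lemma}[\cite{AHR98}]\label{lem:ahr}
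A structure for points on the grid that has update time $\tau\ge\log n$ and decides whether a query rectangle is empty has query time $\Omega(\log n/\log\tau)$.
\end{lemma}

In the \emph{indexability model}~\cite{HKMPS02}, a block holds copies of at most $B$ points. A query costs the smallest number of blocks that together contain its output, so searching is free.

\section{Decomposing a Range Skyline}\label{sec:dec}

Let $f$ be a power of two with $2\le f\le n$, and let $h=O(\log_fn)$ be a power of two. A \emph{hierarchy} on an axis is an ordered tree of degree at most $f$, with the root at level $0$ and all leaves at level $h$. Its leaves are coordinate values in increasing order. They include the coordinates of all points of $P$ and one larger value. We identify a node with the range of leaves below it. On the grid we use the complete $f$-ary trie over $\{0,\dots,f^h-1\}$, which needs no storage.

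We fix one hierarchy per axis. The letter $u$ denotes $x$-nodes and $v$ denotes $y$-nodes. For a node $z$ we write
\begin{itemize}
\item $\pi(z)$ for its parent,
\item $L(z)$ for the union of the siblings that precede $z$, which may be empty,
\item $D_s(z)$ for the set of its descendants $s$ levels below, or of its leaves if fewer levels remain.
\end{itemize}
Let $P[X,Y]=P\cap(X\times Y)$. For non-root nodes $u$ and $v$, the \emph{cell} of the pair $(u,v)$ is $P[L(u),L(v)]$.

A \emph{box} is a pair $(u,v)$ with $P[u,v]\ne\emptyset$. Its record has pointers to the boxes obtained by replacing $u$ or $v$ by its parent or by a child. It also stores the leftmost, rightmost, lowest and highest point of $P[X,Y]$, for all
\[
X\in\{u\}\cup\{L(u'):\pi(u')=u\},\qquad Y\in\{v\}\cup\{L(v'):\pi(v')=v\}.
\]
We say that the box $(\pi(u),\pi(v))$ \emph{hosts} the pair $(u,v)$. Every point keeps pointers to the $(h+1)^2$ boxes that contain it.

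If $u$ or $v$ is a leaf, the box $(u,v)$ holds a single point. Otherwise its entries are computed in $O(f^2)$ time by prefix scans over the boxes $(u',v')$ with $\pi(u')=u$ and $\pi(v')=v$. Hence the boxes occupy $O(nf^2h^2)$ words, and an update repairs them in $O(f^2h^2)$ time, deepest first.

\subsection{Exposed Cells}

Consider a query $Q=[a',a)\times[b',b)$, where the four bounds have been rounded up to leaves. Let $u_i$ and $v_j$ be the ancestors of $a$ and $b$ at levels $i$ and $j$. The \emph{columns} $L(u_1),\dots,L(u_h)$ partition the leaves smaller than $a$ from left to right. The \emph{rows} $L(v_1),\dots,L(v_h)$ partition the leaves smaller than $b$ from bottom to top. Let $C_{ij}$ be the cell of $(u_i,v_j)$.

Call $C_{ij}$ \emph{exposed} if $C_{i'j'}=\emptyset$ whenever $i'>i$ and $j'>j$. Let $E$ be the list of nonempty exposed cells, by increasing column, and by decreasing row within a column. By the definition of exposure, rows never increase along $E$. Hence $|E|<2h$, and the cells of $E$ in one row or one column are consecutive.

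\begin{lemma}\label{lem:walk}
The list $E$, with the boxes hosting its cells, can be computed in $O(h)$ time.
\end{lemma}
\begin{proof}
Column $i$ has a nonempty cell in some row $j'\ge j$ if and only if the lowest point of $P[L(u_i),v_{j-1}]$ exists and has $y<b$. Call this \emph{test} $(i,j)$. It takes $O(1)$ time given the box $(u_{i-1},v_{j-1})$, and it fails if that box does not exist.

Descend from the root box to the largest $i\le h$ for which $(u_{i-1},v_0)$ is a box. All later columns are empty. Set $J=1$ and process the columns $i,i-1,\dots,1$. In each column run the tests for $j=J,J+1,\dots,h$ until one fails, and collect the nonempty cells among the positions that pass. Then set $J$ to the last row that passed, if any did.

When a column is entered, $J$ is the highest row of a nonempty cell in the later columns, or $1$ if there is none. The exposed cells of the column are therefore those in rows $j\ge J$, and we collect exactly $E$. At that moment $(u_{i-1},v_{J-1})$ is a box, and every move follows one parent or child pointer. There are $O(h)$ tests, because $J$ never decreases.
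\end{proof}

\subsection{Guards and Gaps}

Let $C=C_{ij}$ be in $E$. Its \emph{left guard} is the rightmost point of the cells of $E$ above it in column $i$. Its \emph{lower guard} is the highest point of the cells of $E$ to its right in row $j$. A guard that does not exist imposes no condition below. Define
\begin{align*}
\Sigma(C)&=\{p\in\sky(C): x(p)\ge a'\text{ and $p$ is right of the left guard}\},\\
\Pi(C)&=\{p\in\sky(C): y(p)\ge b'\text{ and $p$ is above the lower guard}\}.
\end{align*}
Thus $\Sigma(C)$ is a suffix and $\Pi(C)$ is a prefix of $\sky(C)$.

\begin{lemma}\label{lem:pieces}
$\sky(P\cap Q)$ is the concatenation of the \emph{pieces} $\Sigma(C)\cap\Pi(C)$, in the order of $E$.
\end{lemma}
\begin{proof}
Let $p\in P\cap Q$ lie in $C_{ij}$. A point that dominates $p$ lies in $Q$ if and only if it lies in some $C_{i'j'}$, and then $i'\ge i$ and $j'\ge j$. If $C_{ij}$ is not exposed, such a point exists. Otherwise it can only lie in $C_{ij}$, above it in column $i$, or to its right in row $j$. All these cells are exposed. The three cases occur exactly when $p\notin\sky(C_{ij})$, when $p$ is left of the left guard, and when $p$ is below the lower guard, respectively. Finally, the pieces appear by increasing $x$, because the columns do, and a piece lies to the right of all higher cells in its column.
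\end{proof}

To locate $\Sigma(C)$ we give $C=C_{ij}$ the first of the following types that applies.
\begin{enumerate}
\item \emph{Void}: the rightmost point of $C$ has $x<a'$ or is left of the left guard. Then $\Sigma(C)=\emptyset$.
\item \emph{Guarded}: the left guard exists and has $x\ge a'$. Then $\Sigma(C)$ is the part of $\sky(C)$ right of the guard. The guard is the rightmost point of some cell $C_{i,j+\delta}$, and we call $\delta\ge1$ the \emph{gap} of $C$.
\item \emph{Whole}: all points of $C$ have $x\ge a'$. Then $\Sigma(C)=\sky(C)$.
\item \emph{Straddling}: otherwise. Then $\Sigma(C)$ is the part of $\sky(C)$ with $x\ge a'$.
\end{enumerate}
One scan of $E$ in each direction finds all guards, types and gaps in $O(h)$ time.

\begin{lemma}\label{lem:gap}
At most one cell of $E$ is straddling, and the gaps of the guarded cells sum to less than $h$.
\end{lemma}
\begin{proof}
A straddling cell has points on both sides of $a'$, so it lies in the column containing $a'$. It gives every lower cell of that column a left guard with $x\ge a'$. Hence none of those is straddling.

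Associate with a guarded cell $C_{ij}$ of gap $\delta$ the interval $(j,j+\delta]\subseteq(1,h]$. We claim that these intervals are disjoint. The cell $C_{ij}$ is not void, so it has a point right of all higher cells in its column. The guard of any lower cell in that column therefore comes from a row at most $j$. In later columns, all cells of $E$ lie in rows at most $j$. So the interval of every later guarded cell ends at or before $j$.
\end{proof}

Exchanging the axes gives the same classification and the same lemma for $\Pi(C)$.

\section{Dynamic 4-Sided Skyline Reporting}\label{sec:rep}

To report a piece we find the first point of $\Sigma(C)$, and then step along $\sky(C)$ until we leave $\Pi(C)$. By Lemma~\ref{lem:gap}, it suffices to find the first point in $O(\delta)$ time for a guarded cell and in $O(h)$ time for a straddling cell.

\paragraph{Key Trees}
A \emph{scale} is a power of two $s\le h$. There is a \emph{key tree} $T_s(u,v)$ for every scale $s$, every internal $x$-node $u$ whose level is divisible by $s$, and every non-root $y$-node $v$. Its \emph{sources} are the pairwise disjoint sets
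\[
P[u',Y],\qquad u'\in D_s(u),\quad Y\in D_s(v)\cup\{L(v)\}.
\]
Its \emph{keys} are the rightmost points of the nonempty sources. Trees without keys are not stored.

The tree is an $(f,2f)$-tree with the keys at its leaves in $x$-order. It has at most $f^s(f^s+1)$ keys, hence height $O(s)$. For keys $\kappa,\kappa'$ with $x(\kappa)<x(\kappa')$, let $\High(\kappa,\kappa')$ be the highest point of $P$ with $x\in(x(\kappa),x(\kappa')]$ and $y\in L(v)$, if there is one. Every leaf $\kappa'$ except the first stores $\High(\kappa,\kappa')$ for the preceding key $\kappa$. Every internal node stores, for each interval of its children, the highest point stored below them. Climbing from two leaves until the paths meet evaluates $\High$ for any two keys in $O(s)$ time. Inserting or deleting a key, or changing the value of a leaf, takes $O(f^2s)$ time once the new leaf values are known.

The root of $T_s(u,v)$ is kept in the box $(u,\pi(v))$. A key of this tree lies in that box, so for a given point the tree is identified by $s$, the levels of $u$ and $v$, and the position of $v$ among its siblings. Every point has a table indexed in this way, which gives its leaf in each tree where it is a key. The table has $O(fh\sum_sh/s)=O(fh^2)$ entries.

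\begin{lemma}\label{lem:keys}
\begin{enumerate}
\item Let $\hat u$ be the lowest proper ancestor of $u$ whose level is divisible by $s$. Let $Y$ be $L(v)$ or a union of nodes of $D_s(v)$. Then the rightmost point of $P[L(u),Y]$, if it exists, is a key of $T_s(\hat u,v)$.
\item Let $s<h$. Every key of $T_s(u,v)$ is a key of $T_{2s}(u^*,v)$, where $u^*$ is the lowest ancestor of $u$, possibly $u$ itself, whose level is divisible by $2s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rightmost point of a union of sources is a key. In part 1, $u$ is between $1$ and $s$ levels below $\hat u$. So $L(u)$ is a union of nodes of $D_s(\hat u)$, and $P[L(u),Y]$ is a union of sources. In part 2, $u$ is at most $s$ levels below $u^*$. So $D_{2s}(u^*)$ refines $D_s(u)$ inside $u$, while $D_{2s}(v)$ refines $D_s(v)$. Every source of $T_s(u,v)$ is thus a union of sources of $T_{2s}(u^*,v)$.
\end{proof}

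\begin{lemma}\label{lem:next}
Let $C$ be the cell of $(u,v)$, let $Y$ be a union of nodes of $D_s(v)$, and let $q$ be the rightmost point of $P[L(u),Y]$. Given $q$ and the box hosting $(u,v)$, the highest point of $C$ right of $q$ is found in $O(s)$ time.
\end{lemma}
\begin{proof}
Let $q^+$ be the rightmost point of $C$. If $C$ is empty or $q^+$ is left of $q$, there is no such point. Otherwise both points are keys of $T_s(\hat u,v)$ by Lemma~\ref{lem:keys}, and the answer is $\High(q,q^+)$, since both have their $x$-coordinate in $L(u)$.
\end{proof}

\paragraph{Links}
For a pair $(u,v)$, let $q$ be the rightmost point of $P[L(u),v]$ and let $q'$ be the highest point right of $q$ in the cell of $(u,v)$. If both exist, we say that $(u,v)$ \emph{links} $q$ to $q'$. Lemma~\ref{lem:next} with $s=1$ computes the link in $O(1)$ time.

For fixed $u$ and $q$, at most one node $v$ gives a link. Indeed, $v$ must be an ancestor of $y(q)$, and the existence of $q'$ shows that $q$ is not rightmost in $P[L(u),v^+]$ for any proper ancestor $v^+$ of $v$. We store $q'$ as $\mathit{next}_u(q)$, in a table at $q$ indexed by the level of $u$ and its position among its siblings. Entries that correspond to no link may hold anything.

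\begin{lemma}\label{lem:link}
If $q'$ follows $q$ on the skyline of the cell $C$ of a pair $(u,v)$, then $\mathit{next}_u(q)=q'$.
\end{lemma}
\begin{proof}
The point $q'$ is the highest point of $C$ right of $q$. Let $z$ be the highest $y$-node that contains $y(q)$ but not $y(q')$. Then $y(q')\in L(z)$, and $z\cup L(z)\subseteq L(v)$. All of $z$ lies above $y(q')$, so no point of $P[L(u),z]$ is right of $q$. The cell of $(u,z)$ is a subset of $C$ that contains $q'$. Hence $(u,z)$ links $q$ to $q'$.
\end{proof}

\paragraph{Queries}
We compute $E$ and find the first point of $\Sigma(C)$ for each non-void cell $C=C_{ij}$.

If $C$ is whole, this is its highest point. If $C$ is guarded with gap $\delta$, let $s<2\delta$ be the least scale with $s\ge\delta$. The guard is the rightmost point of $P[L(u_i),L(v_{j+\delta})]$, and $L(v_{j+\delta})$ is a union of nodes of $D_s(v_j)$. So Lemma~\ref{lem:next} gives the point in $O(\delta)$ time.

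If $C$ is straddling, let $u'_k$ be the ancestor of $a'$ at level $k$. Since $a'\in L(u_i)$, the points of $C$ with $x<a'$ are those in the cells of $(u'_k,v_j)$ for $k=i,\dots,h$. Descending from the box $(u_{i-1},v_{j-1})$ along the nodes $u'_k$ finds the rightmost such point $q$ in $O(h)$ time. Every point with $y\in L(v_j)$ is a key of $T_h(u_0,v_j)$. Hence one call to $\High$ in this tree, with $q$ and the rightmost point of $C$, gives the first point of $\Sigma(C)$ in $O(h)$ time.

From the first point we follow $\mathit{next}_{u_i}$. We stop at a point outside $\Pi(C)$, or after reporting the rightmost point of $C$.

\paragraph{Updates}
To insert or delete $p$, we first repair the boxes containing $p$ and keep their old entries for the duration of the update.

We then process the scales in the order $h,h/2,\dots,1$. A tree $T_s(u,v)$ can change only if one of its sources contains $p$, that is, if $x(p)\in u$ and $y(p)\in v\cup L(v)$. In such a tree exactly one source changes, and its old and new rightmost points are box entries. So at most one key is deleted and at most one is inserted. We recompute the $O(1)$ leaves whose $x$-interval is new or contains $x(p)$. For $s=h$, the value of a leaf is its own key if that key has $y\in L(v)$, and is void otherwise. For $s<h$, it is one call to $\High$ in the tree $T_{2s}(u^*,v)$. That tree is already up to date, and it contains both keys by Lemma~\ref{lem:keys}.

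Last, we recompute the links of all pairs hosted by boxes that contain $p$. No other link changes. No other link is overwritten either, because links are unique for given $u$ and $q$.

\begin{theorem}\label{thm:rep}
For points on the grid and $h=O(\log_fn)$, there is a deterministic structure of $O(nf^3h^2)$ words that answers 4-sided range skyline reporting queries in $O(h+t)$ time and supports updates in $O(f^3h^2\log h)$ time, both in the worst case.
\end{theorem}
\begin{proof}
The query is correct by Lemmas~\ref{lem:pieces} and~\ref{lem:link}, and takes $O(h+t)$ time by Lemmas~\ref{lem:walk} and~\ref{lem:gap}. At scale $s$ an update touches $O(fh\cdot h/s)$ trees at $O(f^2s)$ time each. This is $O(f^3h^2)$ for each of the $O(\log h)$ scales. Boxes and links cost $O(f^2h^2)$. Each point is a key of $O(fh^2)$ trees, and a tree uses $O(f^2)$ words per key, which gives the space bound.
\end{proof}

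\begin{corollary}\label{cor:rep}
Fix $\epsilon>0$ and let $\log^{2+\epsilon}n\le\tau\le n$. With update time $O(\tau)$, the optimal time for 4-sided range skyline reporting on the grid is $\Theta(\log n/\log\tau+t)$.
\end{corollary}
\begin{proof}
Take $f=\Theta((\tau/\log^2n)^{1/3})=\tau^{\Omega(1)}$. Then $h=O(\log n/\log\tau)$ and $h^2\log h=O(\log^2n)$. For the lower bound, run a reporting query for as long as an empty answer may take. This decides emptiness, so Lemma~\ref{lem:ahr} applies.
\end{proof}

\paragraph{Arbitrary Coordinates}
The structure uses the grid only to obtain the hierarchies. For arbitrary coordinates we use weight-balanced B-trees, padded above the root with unary nodes to the fixed height $h$. An insertion first adds the two new leaves and performs the resulting splits, and then proceeds as above. Adding a leaf counts as a split at level $h$. A deletion does not change the hierarchies. After every $n$ updates we start from an empty structure and reinsert the current points, so a phase has at most $2n$ insertions.

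\begin{theorem}\label{thm:arb}
For arbitrary coordinates and $f$ above a suitable constant, Theorem~\ref{thm:rep} holds with $O(f^4h^2\log h)$ amortized update time and four additional successor searches per query.
\end{theorem}
\begin{proof}
The searches round the query bounds to leaves. It remains to repair the structure when a node $z$ at level $\ell$ is split. Call $\pi(z)$ and the two halves of $z$ \emph{changed}. Let $\pi(z)$ have $m$ leaves, and call the at most $m$ points with a coordinate in $\pi(z)$ \emph{involved}.

There are $O(mh)$ boxes with a changed node. We run through the involved points and their box pointers, create the boxes of the two halves, reset the pointers, and recompute the entries from the level below. This takes $O(mf^2h)$ time.

Next we repair the key trees by decreasing scale.
\begin{itemize}
\item If $z$ is a $y$-node, we rebuild the trees $T_s(u,v)$ in which $v$ is a child of a changed node. The trees in which $v$ is $s$ levels above $z$ have their sources refined, so they only gain keys. No other tree changes. In particular, a new leaf adds only empty sources to the trees of its ancestors. Each involved point is a candidate key for $O(fh/s)$ of the affected trees at scale $s$.
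\item If $z$ is an $x$-node, only the scales $s$ that divide $\ell$ are affected. We rebuild the trees in which $u$ is a half of $z$, and the trees in which $u$ is $s$ levels above $z$ only gain keys. Each involved point is a candidate key for $O(fh)$ trees at each such scale.
\end{itemize}
All keys to be inserted are involved points, and a box entry tells in $O(1)$ time whether a candidate is a key. We insert them one by one in $O(f^2s)$ time each, taking the leaf values from scale $2s$ as in an update. Finally we recompute the $O(mf^2h)$ links of the pairs hosted by boxes with a changed node.

Thus a $y$-split costs $O(mf^3h\log h)$ and an $x$-split costs $O(mf^3h\sum_{s\mid\ell}s)$. At each level the values $m$ sum to $O(fn)$ over a phase. Since $\sum_{\ell=1}^h\sum_{s\mid\ell}s=\sum_s(h/s)s=O(h\log h)$, all splits of a phase cost $O(nf^4h^2\log h)$.
\end{proof}

For word-size integers, $f=\Theta(\log^{\epsilon/4}n)$ gives $O(\log n/\log\log n+t)$ query time and $O(\log^{2+\epsilon}n)$ amortized update time. A constant $f$ gives $O(\log n+t)$ and $O(\log^2n\log\log n)$, with coordinates accessed only by comparisons.

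\section{Skyline Counting and I/O-Efficient Reporting}\label{sec:count}

To count a piece, or to read it in blocks, we need the measure of $\Sigma(C)$ and a blocked representation of it. We obtain both by giving every cell its own trees. The points are again on the grid.

\paragraph{Staircase Trees}
A \emph{staircase tree} for a point set $C$ is an ordered tree of degree at most $2f$ whose nodes are $x$-intervals. The root covers $C$, and the children of a node partition it. As in~\cite{OL81}, a node $\nu$ stores the skyline $S_\nu$ of the points of $C$ in its interval. For a child $\mu$ of $\nu$ write
\[
S_\nu=A_\mu\,M_\mu\,R_\mu ,
\]
where the three parts lie left of, inside and right of $\mu$. Note that $M_\mu$ is a prefix of $S_\mu$. The node $\nu$ also stores, for each child $\mu$, the staircase $R_\mu$ and the measures of $A_\mu$ and $M_\mu$. All staircases are represented as in Lemma~\ref{lem:list}.

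We \emph{recompute} $\nu$ from its children from right to left. For the last child, $R_\mu$ is empty. In general, $M_\mu$ is the part of $S_\mu$ above the first point of $R_\mu$. The concatenation $M_\mu R_\mu$ is the staircase $R$ of the preceding child, or is $S_\nu$ if $\mu$ is the first child. Prefix sums give the measures of the $A_\mu$. This takes $O(f\log n)$ steps.

\begin{lemma}\label{lem:descend}
Given a leaf $\lambda$ at depth $d$ of a staircase tree, the measure of the part of $\sky(C)$ right of $\lambda$ is found in $O(1+d)$ steps. The first $k$ points of that part are read in $O(1+d+k/B)$ steps.
\end{lemma}
\begin{proof}
Let $Z_\nu$ be the part of $\sky(C)$ inside $\nu$. It consists of the points of $S_\nu$ that are higher than all points of $C$ right of $\nu$, so it is a prefix of $S_\nu$. At the root it is all of $S_\nu$. We walk down the path to $\lambda$ and carry the measure of $Z_\nu$. Let $\mu$ be the next node on the path.
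\begin{itemize}
\item If $|Z_\nu|\le|A_\mu|$, then $Z_\mu$ is empty.
\item If $|A_\mu|<|Z_\nu|\le|A_\mu|+|M_\mu|$, then $Z_\nu=A_\mu Z_\mu$.
\item Otherwise $Z_\mu=M_\mu$ and $Z_\nu=A_\mu M_\mu R'_\mu$ for a prefix $R'_\mu$ of $R_\mu$.
\end{itemize}
In the first two cases let $R'_\mu$ be empty. In each case the measures of $Z_\mu$ and $R'_\mu$ follow by subtraction. The part of $\sky(C)$ right of $\lambda$ is the concatenation of the $R'_\mu$, from the bottom of the path to the top. We add up their measures, or read them in this order by Lemma~\ref{lem:list}.
\end{proof}

\paragraph{The Structure}
For every pair $(u,v)$ hosted by a box, we keep the following staircase trees for its cell $C$, even if $C$ is empty.
\begin{itemize}
\item The \emph{base tree} is the $x$-trie below $\pi(u)$, in which nodes that contain no point of $C$ are made leaves.
\item For every scale $s$, the \emph{guard tree} $G_s$ is an $(f,2f)$-tree. Its \emph{cut points} are the rightmost points of the nonempty sets $P[L(u),v']$ with $v'\in D_s(v)$. Its leaves are the intervals into which their $x$-coordinates cut the axis, each closed on the right. There are at most $f^s$ cut points, so the height is $O(s)$.
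\end{itemize}
Every point has a table that gives the leaf ending at it, for each guard tree in which it is a cut point. The table is indexed by $s$, the levels of $u$ and $v$, and the position of $u$ among its siblings. We keep a second copy of all these trees with the axes exchanged.

\paragraph{Queries}
For each $C=C_{ij}$ in $E$ we compute the measure of $\Sigma(C)$. For a whole cell it is stored at the root of the base tree. For a guarded cell of gap $\delta$, let $s$ be the least scale with $s\ge\delta$. As in Section~\ref{sec:rep}, $L(v_{j+\delta})$ is a union of nodes of $D_s(v_j)$, so the guard is a cut point of $G_s$. We apply Lemma~\ref{lem:descend} to its leaf, in $O(\delta)$ steps. For a straddling cell we apply the lemma to the leaf of the base tree that contains $a'-1$, in $O(h)$ steps. That leaf is a single coordinate or contains no point of $C$, so the part of $\sky(C)$ to its right is $\Sigma(C)$.

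The second copy gives the measure of $\Pi(C)$ in the same way. If $|\Sigma(C)|+|\Pi(C)|\le|\sky(C)|$, the piece is empty. Otherwise $\Sigma(C)\cup\Pi(C)=\sky(C)$, and the measure of the piece is the sum of the two measures minus that of $\sky(C)$. The piece is a prefix of $\Sigma(C)$ whose length we now know, so we can also read it.

\paragraph{Updates}
An update of $p$ affects only the $O(f^2h^2)$ pairs hosted by boxes that contain $p$. The trees of a new box start out as single empty leaves. For each such pair, if $p$ belongs to the cell, we first recompute the path to $x(p)$ in the base tree, creating or removing children as needed.

In each guard tree, at most one cut point is deleted and at most one is inserted, and both are read from box entries. We rebalance the tree and refresh the $O(1)$ leaves that are new or contain $x(p)$. The points of $C$ in such a leaf are those of $O(fh)$ disjoint base tree nodes inside it. Combining their staircases from right to left, as in a recomputation, takes $O(fh\log n)$ steps. We then recompute, bottom-up, the $O(s)$ internal nodes that were restructured or lie above a refreshed leaf.

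\begin{theorem}\label{thm:count}
For points on the grid and $h=O(\log_fn)$, there is a deterministic structure that answers 4-sided range skyline counting and sum queries in $O(h)$ steps, answers reporting queries in $O(h+t/B)$ steps, and supports updates in $O(f^3h^3\log h\log n)$ steps, all in the worst case. It occupies $O(nf^3h^3)$ words in the RAM and $O(\frac nBf^3h^3\log B)$ blocks in the I/O model.
\end{theorem}
\begin{proof}
The query bounds follow from Lemmas~\ref{lem:walk}, \ref{lem:pieces}, \ref{lem:gap} and~\ref{lem:descend}. An update spends $O(fh\log n)$ steps on each of the $O(\log h)$ trees of $O(f^2h^2)$ pairs.

The trees of a cell $C$ have total height $O(h+\sum_ss)=O(h)$. On each level of a tree, a point of $C$ occurs in $O(f)$ staircases. So the staircases of $C$ have total length $O(fh|C|)$, and its base tree has $O(1+fh|C|)$ nodes. Each point lies in $O(f^2h^2)$ cells and is a cut point of $O(fh^2\log h)$ trees. There are $O(nf^2h^2)$ hosted pairs. In total this is $O(nf^3h^3)$ words.

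Staircases share memory, so we must say when it is freed. A record belongs to the tree node whose recomputation or refresh created it. Records that are not reachable from the resulting staircases are freed at once. Apart from its own records, a node refers only to records of its descendants and of base tree nodes inside its interval. Whenever one of those nodes is recomputed, so is the node itself. Hence the records of a node can be freed when it is recomputed or removed, in no more time than it took to create them. On disk, the records of variable size have $O(B)$ words. We round their sizes to powers of two and keep one free list per size, which costs the factor $\log B$.
\end{proof}

\begin{corollary}\label{cor:count}
Fix $\epsilon>0$ and let the points be on the grid.
\begin{enumerate}
\item For $\log^{4+\epsilon}n\le\tau\le n$ and update time $O(\tau)$, the optimal time for counting and sum queries is $\Theta(\log n/\log\tau)$.
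\item For $\log^5n\le r\le n$, there is a structure of $O(rn/B)$ blocks that reports in $O(\log n/\log r+t/B)$ I/Os and is updated in $O(r)$ I/Os.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $f=\Theta((\tau/\log^4n)^{1/3})=\tau^{\Omega(1)}$ and $f=\Theta((r/\log^4n)^{1/3})=r^{\Omega(1)}$, respectively. In both cases $h=O(\log n/\log\log n)$, so $h^3\log h=O(\log^3n)$. The lower bound in part 1 is Lemma~\ref{lem:ahr}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:rep} and~\ref{thm:count} hold for arbitrary coordinates in the worst case, with updates slower by a factor $O(\log n)$ and four successor searches per query. We replace coordinates by list labels~\cite{K12} and carry the original values along. An update deletes the $O(\log n)$ relabeled points and reinserts them. Labels of deleted points are discarded by global rebuilding. In particular, $f=\Theta(B^{\epsilon/3})$ gives $O(\log_Bn+t/B)$ query I/Os for arbitrary coordinates, with $B^\epsilon\log^{O(1)}n$ update I/Os and $\frac nBB^\epsilon\log^{O(1)}n$ blocks.
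\end{remark}

\section{Lower Bound for Anti-Dominance Reporting}\label{sec:lb}

We now show that part 2 of Corollary~\ref{cor:count} has the best query cost for its space. The point set is the one by which Brodal and Larsen~\cite{BL14} embed P\u{a}tra\c{s}cu's butterfly graphs~\cite{P11} into skylines, with every point replaced by a short staircase. The resulting tradeoff is of the kind that Arge, Samoladas and Yi~\cite{ASY09} proved for point enclosure.

Let $k\ge2$, $d\ge2$ and $g\ge1$ be integers. A \emph{chunk} is a triple $(i,\alpha,\beta)$, where $1\le i\le k$, and $\alpha,\beta\in[0,d^k)$ are multiples of $d^{k-i}$ and $d^{i-1}$, respectively. We call $i$ its \emph{level}. The chunk consists of the $g$ points
\[
x=(\alpha,i,\beta,e),\qquad y=(\beta,-i,\alpha,-e),\qquad e=1,\dots,g,
\]
where coordinates are compared lexicographically. Replacing them by their ranks puts the points on the grid. There are $d^{k+1}$ chunks per level, and $n_0=kgd^{k+1}$ points in total.

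For integers $a,b\in[0,d^k)$, the anti-dominance query $(a,b)$ contains the chunks with $\alpha\le a$ and $\beta\le b$. Let $\alpha_i$ be $a$ rounded down to a multiple of $d^{k-i}$, and let $\beta_i$ be $b$ rounded down to a multiple of $d^{i-1}$.

\begin{lemma}\label{lem:chunks}
The output of query $(a,b)$ consists of the $k$ chunks $(i,\alpha_i,\beta_i)$. For a uniformly random query, two given distinct chunks are both output with probability at most $d^{-(k+2)}$.
\end{lemma}
\begin{proof}
Any other chunk $(i,\alpha,\beta)$ in the query has $\alpha\le\alpha_i$ and $\beta\le\beta_i$, not both with equality. So its points are dominated by those of $(i,\alpha_i,\beta_i)$. The sequence $\alpha_i$ is nondecreasing and $\beta_i$ is nonincreasing. Hence the $k$ listed chunks together form a staircase, and they are the skyline.

Two chunks of the same level are never output together. Chunks of levels $i<i'$ confine $a$ to an interval of length $d^{k-i'}$ and $b$ to an interval of length $d^{i-1}$. This has probability at most $d^{-i'}d^{i-1-k}\le d^{-(k+2)}$.
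\end{proof}

\begin{lemma}\label{lem:blocks}
If the points are stored in $N$ blocks so that every output is covered by at most $k/2$ blocks, then $N\ge n_0gd/B^2$.
\end{lemma}
\begin{proof}
For a query, let $W$ count the triples formed by a block and an ordered pair of output points that lie in this block and in different chunks. By Lemma~\ref{lem:chunks}, the average of $W$ over all queries is at most $NB^2d^{-(k+2)}$.

Now fix a query, and assign each of its $kg$ output points to one covering block that contains it. By Cauchy--Schwarz, at least $(kg)^2/(k/2)=2kg^2$ ordered pairs of output points, equal points included, are assigned to a common block. At most $kg^2$ of these pairs lie within one chunk. So $W\ge kg^2$ for every query, and $N\ge kg^2d^{k+2}/B^2=n_0gd/B^2$.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $\log n\le B\le n$ and $r\ge1$. There is a set of at most $n$ points on the grid such that, however it is stored in $rn/B$ blocks, some anti-dominance query with $t\le2B$ costs
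\[
\Omega\!\left(\frac{\log(n/B)}{\log(r\log n)}\right)
\]
I/Os in the indexability model.
\end{theorem}
\begin{proof}
Let $\Delta=4r\log n$ and $k=\lfloor\log_\Delta(n/2B)\rfloor-1$. We may assume $k\ge2$, since otherwise the claimed bound is a constant. Note that $k+1\le\log n\le B$. Let $g=\lceil B/k\rceil$, so that $t=kg\le2B$. Let $d$ be the largest integer with $n_0=kgd^{k+1}\le n$.

Since $2B\Delta^{k+1}\le n$, we have $d\ge\lfloor\Delta\rfloor>3rk$, and in particular $d\ge k+1$. By the maximality of $d$, we have $n<n_0(1+1/d)^{k+1}<3n_0$. If every output were covered by $k/2$ blocks, Lemma~\ref{lem:blocks} would give
\[
N\ge\frac{n_0}{B}\cdot\frac dk>\frac{rn}{B}.
\]
So some query needs more than $k/2$ blocks.
\end{proof}

For $\log n\le B\le\sqrt n$ and $\log^5n\le r\le n$, Theorem~\ref{thm:lb} and Corollary~\ref{cor:count} show that the query cost in $O(rn/B)$ blocks is $\Theta(\log n/\log r+t/B)$, for static and dynamic point sets alike. In the same range of $B$, a query cost of $O(\log_Bn+t/B)$ forces $r\log n\ge B^{\Omega(1)}$.

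\section{Conclusion}

With polylogarithmic updates, the skyline of an arbitrary rectangle can be reported, counted and summed as fast as one can test the rectangle for emptiness, apart from the time to write the output. In external memory, the query cost is determined by the space overhead once that overhead exceeds $\log^5n$, and supporting updates does not increase it.

We have not shown that our update times, or our space bounds in the RAM, are optimal. It remains open whether optimal reporting is possible with $O(\log^{1+\epsilon}n)$ update time and $O(n\log n)$ space, and whether counting can be updated as fast as reporting. Our results also do not settle the questions of~\cite{KTT12} about structures with $O(\log_Bn)$ or $O(\log_B^2n)$ update I/Os. Finally, we do not know whether the skyline of a dynamic point set in three dimensions can be reported in constant time per point with polylogarithmic updates.

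\end{document}
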